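# A short proof of Hesselholt's conjecture on the Galois cohomology of Witt vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hogadi and Pisolkar proved Hesselholt's conjecture that $H^1(G,W(\mathcal O_L))$ and the pro-group $\{H^1(G,W_n(\mathcal O_L))\}_n$ vanish. Ong later simplified their argument. We give a simpler proof that needs no trace estimates. We write a cocycle as the coboundary of a Witt vector over the field $L$, and a single valuation formula shows that this vector, once normalized, is integral. The proof is the same in mixed and equal characteristic. A short additional argument removes the hypothesis that the residue extension is separable.

## 1. Introduction

Let $K$ be a complete discretely valued field, of any characteristic, whose residue field $k_K$ has characteristic $p>0$. Let $L/K$ be a finite Galois extension with group $G$. We write $W_n$ for the $p$-typical Witt vectors of length $n$. We allow $n=\infty$, with $W_\infty=W$ and $\infty+m=\infty$.

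**Theorem 1.** *Suppose that $k_L/k_K$ is separable. There is an integer $m\ge 0$ such that the truncation map*
$$H^1(G,W_{n+m}(\mathcal O_L))\longrightarrow H^1(G,W_n(\mathcal O_L))\tag{1}$$
*is zero for all $1\le n\le\infty$. In particular, the pro-abelian group $\{H^1(G,W_n(\mathcal O_L))\}_{n<\infty}$ is zero, and, taking $n=\infty$,*
$$H^1(G,W(\mathcal O_L))=0.$$

### Previous results

For $K$ of characteristic zero, Hesselholt [He] conjectured the vanishing of the pro-group. He reduced it to totally ramified extensions of degree $p$, and proved it when the ramification break $s$ exceeds $v_K(p)/(p-1)$. Hogadi and Pisolkar proved the conjecture and the vanishing of $H^1(G,W(\mathcal O_L))$ in [HP1]. They treated characteristic $p$ in [HP2], with additional Artin–Schreier computations.

The simplest earlier proof I know is Ong's [On]. It is in characteristic zero, and shows that in the totally ramified degree $p$ case any $m$ with $p^m>s$ works.

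All these proofs analyse the equation $\operatorname{tr}(x)=0$ in $W_n(\mathcal O_L)$. After the reduction to degree $p$, Ong's proof uses:

1. a lower bound for $v_K(\operatorname{tr}a)$, which comes from the different;
2. Hesselholt's identity $v_K(\operatorname{tr}(a^p)-\operatorname{tr}(a)^p)=v_K(p)+v_L(a)$;
3. a decomposition of the polynomials for a sum of $p$ Witt vectors, with an estimate for the remainder;
4. an upward and then a downward induction on the valuations of the coordinates;
5. a valuation criterion for a class in $H^1(G,\mathcal O_L)$ to vanish;
6. Hesselholt's lemma for passing from $n=1$ to all finite $n$.

The case $n=\infty$ then needs a comparison with the inverse limit, as in [HP1].

### What is new

We keep the standard reduction to degree $p$. We replace the rest by additive Hilbert 90 and the formula
$$v_L\big((\sigma x-x)_r\big)=s+\min_{i\le r}\,p^{r-i}v_L(x_i).$$
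Here $\sigma$ generates $G$, and $x\in W(L)$ has been normalized by subtracting an element of $W(K)$. The formula explains the theorem. A pole of $x_i$ has its order multiplied by $p$ in each later coordinate, whereas $\sigma-1$ gains only the fixed amount $s$. So $\sigma x-x$ cannot be integral unless $x$ is.

Items 1, 2, 4 and 6 and the inverse limit comparison are no longer needed. Item 3 is replaced by a first-order expansion of one Witt difference (Lemma 3). Of item 5, only Hilbert 90 and the elementary fact (3) below remain. Sections 2 and 3 contain the whole proof and quote only textbook facts.

Section 4 adds two complements: the condition $p^m>s$ is sharp, and Theorem 1 holds without the separability hypothesis. That hypothesis is assumed in [He, HP1, HP2, On], and to my knowledge its removal is new.

### Sources of the ideas

In length one, solving $\sigma x-x=c$ in $L$ and comparing valuations goes back to Sen [Sen]; it is also how Ong proves item 5. The polynomials of Lemma 3 appear in the ramification theory of Abbes and Saito [AS, §2]. The weighted minimum above, and the use of coordinates with valuation prime to $p$, come from the theory of Artin–Schreier–Witt conductors [Sch, Br]. The new step is to apply these devices to the Galois action on the whole Witt vector.

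## 2. Two lemmas on Witt vectors

We recall the definition [Se, II §6]. An element of $W_n(R)$ is a sequence $(x_i)_{0\le i<n}$ in the commutative ring $R$. The $r$-th coordinate of $x\pm y$ is a universal polynomial with integer coefficients in the $x_i,y_i$ with $i\le r$. These polynomials are determined by the additivity of the ghost components
$$w_r(x)=\sum_{i\le r}p^i x_i^{p^{r-i}}.$$
It follows at once that
$$y_0=\dots=y_{i-1}=0\quad\Longrightarrow\quad (x\pm y)_j=x_j\ \ (j<i),\qquad (x\pm y)_i=x_i\pm y_i.\tag{2}$$
A group $G$ acting on $R$ acts coordinatewise on $W_n(R)$, so $W_n(R)^G=W_n(R^G)$.

Write $V^i[a]$ for the vector with $a$ in position $i$ and zeros elsewhere. By (2), every series $\sum_i V^i[a_i]$ converges, in the sense that each coordinate of the partial sums is eventually constant. Addition, subtraction and the action of $G$ commute with such limits.

**Lemma 2 (Hilbert 90).** *Let a finite group $G$ act on a commutative ring $R$, and suppose $\sum_{h\in G}h\theta=1$ for some $\theta\in R$. Then $H^1(G,W_n(R))=0$ for $1\le n\le\infty$.*

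*Proof.* Let $(c_g)$ be a cocycle whose coordinates of index less than $i$ vanish. By (2), its $i$-th coordinates form a cocycle $(a_g)$ in $R$. Put $b_i=-\sum_h a_h\cdot h\theta$. The relation $ga_h=a_{gh}-a_g$ gives $gb_i-b_i=a_g$. So subtracting the coboundary of $V^i[b_i]$ makes the $i$-th coordinate vanish too. Starting from any cocycle and doing this for $i=0,1,\dots$, we find that it is the coboundary of $\sum_{i<n}V^i[b_i]$. ∎

Now take indeterminates $X_i$ of weight $p^i$ and $T_i$ of weight $0$.

**Lemma 3.** *The $r$-th coordinate of the Witt difference $\big(X_i(1+T_i)\big)_i-(X_i)_i$ has the form*
$$Q_r=\sum_{i\le r}X_i^{p^{r-i}}T_i+E_r,\qquad E_r\in\mathbb Z[X_0,\dots,X_r,T_0,\dots,T_r],$$
*where every monomial of $E_r$ has weight $p^r$ and has degree at least $2$ in the $T_i$.*

*Proof.* We know that $Q_r$ has integer coefficients. Additivity of $w_r$ gives
$$p^rQ_r=\sum_{i\le r}p^iX_i^{p^{r-i}}\Big((1+T_i)^{p^{r-i}}-1\Big)-\sum_{i<r}p^iQ_i^{p^{r-i}}.$$
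By induction on $r$, every monomial on the right has weight $p^r$, and those in the second sum have degree at least $p$ in the $T_i$. The first sum is $p^r\sum_{i\le r} X_i^{p^{r-i}}T_i$ plus terms of degree at least $2$ in the $T_i$. ∎

## 3. Proof of Theorem 1

### 3.1. Totally ramified extensions of degree $p$

Suppose $L/K$ is totally ramified of degree $p$. Let $\sigma$ generate $G$, let $\pi$ be a uniformizer of $L$, and let $v$ be the valuation with $v(\pi)=1$ and $v(0)=\infty$.

Put $u=\sigma\pi/\pi\ne1$. The integer $s=v(u-1)$ is the ramification break. Since $G$ acts trivially on $k_L$, we have $1=N_{L/K}(u)\equiv u^p\pmod\pi$. Hence $u\equiv1\pmod \pi$, that is, $s\ge1$.

Write $L=K\oplus M$, where $M=K\pi\oplus\dots\oplus K\pi^{p-1}$. Then
$$p\nmid v(a)\quad\text{and}\quad v(\sigma a-a)=v(a)+s\qquad\text{for all nonzero }a\in M.\tag{3}$$
Indeed, a nonzero term $a_j\pi^j$ of $a$ has valuation congruent to $j$ modulo $p$, so these terms have distinct valuations prime to $p$. The operator $\sigma-1$ multiplies $a_j\pi^j$ by $u^j-1$, which has valuation $s$ because $p\nmid j$.

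**Proposition 4.** *If all coordinates of $x\in W_n(L)$ lie in $M$, then for every $r<n$,*
$$v\big((\sigma x-x)_r\big)=s+\min_{i\le r}\,p^{r-i}v(x_i).$$

*Proof.* Call the minimum $\mu$. If $\mu=\infty$, both sides are infinite, so assume $\mu$ is finite. By (3) we can write $\sigma x_i=x_i(1+t_i)$ with $v(t_i)=s$; when $x_i=0$, take $t_i=u-1$. Lemma 3 gives
$$(\sigma x-x)_r=\sum_{i\le r}x_i^{p^{r-i}}t_i+E_r(x,t).$$
When $x_i\neq0$, the exact power of $p$ dividing the integer $p^{r-i}v(x_i)$ is $p^{r-i}$. These integers are therefore distinct, and the sum over $i$ has valuation exactly $\mu+s$.

Since $v(x_i)\ge p^i\mu/p^r$, any monomial of weight $p^r$ in $x_0,\dots,x_r$ has valuation at least $\mu$. Thus $v(E_r(x,t))\ge\mu+2s>\mu+s$. ∎

*Proof of Theorem 1 in this case.* Choose $m$ with $p^m>s$, and let $(c_g)$ be a cocycle in $W_{n+m}(\mathcal O_L)$. The field $L$ has an element of trace $1$, so Lemma 2 gives $x\in W_{n+m}(L)$ with $c_g=gx-x$ for all $g$.

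For $i=0,1,\dots$ in turn, subtract $V^i[a_i]$ from $x$, where $a_i$ is the $K$-component of the current $i$-th coordinate. In total we subtract an element of $W_{n+m}(K)$, so $gx-x$ is unchanged. By (2), all coordinates of $x$ now lie in $M$.

For $i<n$, Proposition 4 with $r=i+m$ gives
$$0\le v\big((c_\sigma)_{i+m}\big)\le s+p^m v(x_i).$$
So $v(x_i)\ge -s/p^m>-1$, which means $x_i\in\mathcal O_L$. The truncation of $(c_g)$ to length $n$ is therefore the coboundary of $(x_i)_{i<n}\in W_n(\mathcal O_L)$. ∎

### 3.2. The general case

This is the usual reduction, included for completeness.

*Tame extensions.* If $L/K$ is tamely ramified, with ramification index $e$, then the trace $\mathcal O_L\to\mathcal O_K$ induces the nonzero map $e\operatorname{Tr}_{k_L/k_K}$ on residue fields. So $\mathcal O_L$ has an element of trace $1$, and Lemma 2 proves the theorem with $m=0$.

*Towers.* Let $H$ be a normal subgroup of $G$, and put $F=L^H$. Suppose the conclusion of the theorem holds for $L/F$ with $m_1$, and for $F/K$ with $m_2$. The exact inflation–restriction sequences
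$$H^1(G/H,W_n(\mathcal O_F))\to H^1(G,W_n(\mathcal O_L))\to H^1(H,W_n(\mathcal O_L))$$
commute with truncation. Take a class in $H^1(G,W_{n+m_1+m_2}(\mathcal O_L))$. Its truncation to length $n+m_2$ restricts to zero on $H$, so it is inflated from $G/H$. Its truncation to length $n$ is then zero. Thus the conclusion holds for $L/K$ with $m=m_1+m_2$.

*Conclusion.* The wild inertia group $P$ is a normal $p$-subgroup of $G$. The extension $L^P/K$ is tame, and the residue extension of $L/L^P$ is purely inseparable [Ne, II §9]. Every nontrivial $p$-group has a normal subgroup of index $p$. By induction, the two preceding paragraphs reduce us to extensions of degree $p$ with purely inseparable residue extension.

Since $k_L/k_K$ is separable, these residue extensions are trivial. The extensions of degree $p$ are therefore totally ramified, and §3.1 applies. This proves Theorem 1. ∎

## 4. Two complements

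Neither result in this section is needed for Theorem 1.

**Proposition 5.** *Let $L/K$ be totally ramified of degree $p$ with break $s$, and let $n$ be finite. Then the map (1) is zero if and only if $p^m>s$.*

*Proof.* Sufficiency was shown in §3.1. Suppose $p^m\le s$. Choose $a\in K\pi^{p-1}$ with $v(a)=-1$, and put $x=V^{n-1}[a]\in W_{n+m}(L)$. By Proposition 4, every coordinate of $\sigma x-x$ has valuation at least $s-p^m\ge0$. So $g\mapsto gx-x$ is a cocycle in $W_{n+m}(\mathcal O_L)$.

If its truncation were a coboundary in $W_n(\mathcal O_L)$, then $y+V^{n-1}[a]$ would lie in $W_n(\mathcal O_L)$ for some $y\in W_n(K)$. By (2), the last coordinate of this vector is $y_{n-1}+a$. It has negative valuation because $v(y_{n-1})\ne-1$, a contradiction. ∎

**Theorem 6.** *Theorem 1 holds without the hypothesis that $k_L/k_K$ is separable.*

The proof removes the inseparability by a base change, a familiar device in ramification theory; compare [Xi, §3.1].

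*Proof.* Separability was used only in the last paragraph of §3.2. So it remains to treat the case where $[L:K]=p$ and $k_L/k_K$ is purely inseparable of degree $p$.

We use the following standard fact [Se, I §6]. Let $A$ be a discrete valuation ring and $f\in A[Y]$ a monic polynomial. If $f$ has irreducible reduction, then $A[Y]/(f)$ is a discrete valuation ring with the same uniformizer as $A$. If $f$ is Eisenstein, then $A[Y]/(f)$ is a discrete valuation ring totally ramified over $A$.

Choose $y\in\mathcal O_L$ whose residue is not in $k_K$. Its minimal polynomial $f$ reduces to an irreducible polynomial $Y^p-\alpha\in k_K[Y]$, and $\mathcal O_L=\mathcal O_K[Y]/(f)$. Let $\varpi$ be a uniformizer of $K$, and put $K'=K(z)$, where $f(z)=\varpi$. The polynomial $f-\varpi$ has irreducible reduction, so $\mathcal O_{K'}=\mathcal O_K[z]$, with uniformizer $\varpi$.

Over $\mathcal O_{K'}$, the polynomial $f(Y+z)$ reduces to $Y^p$ and has constant term $\varpi$. It is therefore Eisenstein. Hence $L'=L\otimes_KK'$ is a totally ramified Galois extension of $K'$ with group $G$, and
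$$\mathcal O_{L'}=\mathcal O_{K'}[Y]/(f)=\bigoplus_{j=0}^{p-1}z^j\mathcal O_L$$
as a $G$-module. In particular, $H^1(G,\mathcal O_L)\to H^1(G,\mathcal O_{L'})$ is injective. Let $m$ be the integer given by §3.1 for $L'/K'$. By functoriality and this injectivity, the map
$$H^1(G,W_{1+m}(\mathcal O_L))\to H^1(G,\mathcal O_L)\tag{4}$$
is zero.

We pass to general $n$ as in Lemma 2; for finite $n$ this step is [He, Lemma 1.1]. Let $i<n$, and let $(c_g)$ be a cocycle in $W_{n+m}(\mathcal O_L)$ whose coordinates of index less than $i$ vanish. The shift $V^i$ is additive and injective, so the coordinates of index $i,\dots,i+m$ form a cocycle in $W_{1+m}(\mathcal O_L)$. Since (4) is zero, $(c_g)_i=gb_i-b_i$ for some $b_i\in\mathcal O_L$. Subtracting the coboundary of $V^i[b_i]$ makes the $i$-th coordinate vanish too.

Starting from any cocycle and doing this for each $i<n$ in turn, we find that its truncation to length $n$ is the coboundary of $\sum_{i<n}V^i[b_i]\in W_n(\mathcal O_L)$. ∎
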